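# Local solvability of −X² − Y² + ia[X,Y]: a classification for finite type fields, and the Christ–Karadzhov conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For real vector fields $X,Y$ and a function $a$ near $0\in\mathbb R^3$, put
$$L_a=-X^2-Y^2+ia[X,Y].$$
All coefficients are $C^\infty$. An operator $L$ is *solvable* if $0$ has a neighbourhood $\Omega$ in which $Lu=f$ has a distribution solution for every $f\in C_0^\infty(\Omega)$. We write $f\simeq g$ if $f$ and $g$ have the same Taylor series at $0$.

### Previous results

Christ and Karadzhov [CK] considered the fields
$$X=\partial_x,\qquad Y=\partial_y+x^k\partial_t\qquad(k\ge1)\tag{1}$$
and real $a=a(x)$. They proved that $L_a$ is not solvable exactly when $a\simeq\pm1$, or $k=1$ and $a\simeq$ an odd integer. The case of constant $a$ was known for $k=1$ (see [FS]) and, by work of Müller cited in [CK], for $k=2$. Christ, Karadzhov and Müller [CKM] treated a two-dimensional analogue.

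If $X,Y,[X,Y]$ are independent at $0$ and $a(0)$ is not an odd integer, then $L_a$ is subelliptic and solvable. It is conjectured in [CK] that when $a(0)$ is an odd integer, $L_a$ is still solvable for generic $a-a(0)$. Finding the appropriate meaning of "generic" is posed there as an open problem. The broader formulation in [CKM] specifies real coefficients.

Operators with symplectic double characteristics can be reduced to auxiliary pseudodifferential operators [S, He, PP1], which gives solvability criteria [PP2]. These reductions do not decide when the auxiliary operator vanishes to all orders. They also do not cover (1) with $k\ge2$, where the characteristic set is not symplectic. Other classes are treated in [M, FP]. I know of no earlier extension of the classification in [CK], and of no published proof of the conjecture.

### New results

Let
$$X=\partial_x,\qquad Y=g(x)\partial_y+\phi(x)\partial_t,\qquad \Gamma=(g,\phi)\ \text{real}.\tag{2}$$
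Assume $\Gamma(0)\ne0$ and Hörmander's bracket condition at $0$. Then there is a least $k\ge1$ for which $\Gamma(0)$ and $\Gamma^{(k)}(0)$ are independent. If $k=1$, define real functions $\beta(x),\gamma(x)$ by
$$[X,[X,Y]]=\beta[X,Y]+\gamma Y,\qquad\text{that is,}\qquad\Gamma''=\beta\Gamma'+\gamma\Gamma .$$

**Theorem 1.** *Let $X,Y$ be as in (2), and let $a=a(x)$ be complex valued. Then $L_a$ is not solvable if and only if $a\simeq\pm(2n+1)$ for an integer $n\ge0$ and one of the following holds:*

1. *$n=0$;*
2. *$n=1$, $k=1$, $\gamma\simeq-\beta'$ and $\beta''\simeq0$;*
3. *$n\ge2$, $k=1$ and $\gamma\simeq\beta'\simeq0$.*

The theorem of [CK] is the case $\Gamma=(1,x^k)$ with $a$ real. In general there are exactly three possible sets of exceptional values. The second does not occur in [CK].

| $Y$ | $(\beta,\gamma)$ | exceptional values |
|---|---|---|
| $\cos x\,\partial_y+\sin x\,\partial_t$ | $(0,-1)$ | $\pm1$ |
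| $g\,\partial_y+x\,\partial_t$, with $g''=-e^{x^2/2}$, $g(0)=1$, $g'(0)=0$ | $(x,-1)$ | $\pm1,\pm3$ |
| $\partial_y+e^x\partial_t$ | $(1,0)$ | all odd integers |

In the remaining results, $a$ may depend on all three variables.

**Theorem 2.** *Let $a$ be real. Then $L_a$ is solvable in each of these cases:*

1. *$X,Y$ are arbitrary, $X,Y,[X,Y]$ are independent at $0$, and $da(0)\neq0$;*
2. *$X,Y$ are given by (1), with any $k$, and $(\partial_ya,\partial_ta)(0)\ne0$.*

Part 1 proves the conjecture of [CK] for real coefficients, with an open dense condition on the 1-jet. For the fields (1), solvability remains generic after any finite jet of $a$ has been prescribed.

**Theorem 3.** *Let $X,Y$ be given by (1), let $a(x,y,t)$ be real, and let $N\ge0$ with $N+k$ odd. Then $L_{a+sx^N}$ is solvable for almost every $s\in\mathbb R$.*

For complex $a$ the conjecture fails on an open set of coefficients. This is an instance of Hörmander's classical obstruction, and we include a proof for completeness.

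**Proposition 4.** *Let $X,Y,[X,Y]$ be independent at $0$, and put $Z=X-iY$. If $a(0)=-1$ and $|Za(0)|>|\bar Za(0)|$, then $L_a$ is not solvable.*

We do not classify all nonsolvable coefficients $a(x,y,t)$, nor treat the arbitrary Hörmander systems proposed in [CKM].

## 2. Preliminaries

The $L^2$ norm is $\|\cdot\|$, and $\langle s\rangle=(1+|s|^2)^{1/2}$. By [H, Lemma 6.1.2] and the Hahn–Banach theorem, $L$ is solvable if and only if there are a neighbourhood $\Omega$ of $0$ and an $N$ with
$$\Big|\int uf\Big|\le N\|f\|_{C^N}\|{}^tLu\|_{C^N},\qquad u,f\in C_0^\infty(\Omega).\tag{3}$$

We use the following consequence.

**(N)** *Suppose the supports of $u_\lambda\in C_0^\infty$ shrink to $\{0\}$ as $\lambda\to\infty$, that $\sup|u_\lambda|\ge c>0$ and $|\nabla u_\lambda|\le\lambda^C$, and that ${}^tLu_\lambda=O(\lambda^{-\infty})$ in every $C^N$. Then $L$ is not solvable.*

Indeed, (3) fails when $f$ is a bump of radius $\lambda^{-C-1}$ at a maximum point of $|u_\lambda|$.

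Through Section 7 we are in the setting of Theorem 1. The transpose ${}^tL_a=L_{-a}$ is conjugate to $L_a$ under $\mathbf y\mapsto-\mathbf y$, where $\mathbf y=(y,t)$. So we may use $L_a$ in place of ${}^tL_a$ in (3) and (N). After a linear change of $\mathbf y$,
$$g(0)=1,\qquad \theta:=\phi/g=x^k(1+O(x)).$$
For $\zeta=(\eta,\tau)$ we have $L_a(e^{i\zeta\cdot\mathbf y}v(x))=e^{i\zeta\cdot\mathbf y}A_\zeta v$, where
$$A_\zeta=-\partial_x^2+q^2-aq',\qquad q=\zeta\cdot\Gamma=g(\eta+\tau\theta).$$
If $\Phi'=q$, then
$$A_\zeta(e^{-\Phi}p)=e^{-\Phi}\big(-p''+2qp'-(a-1)q'p\big).\tag{4}$$

## 3. The listed operators are not solvable

We may assume $a\simeq2n+1$. Replace $a$ by $2n+1$. In cases 2 and 3, also replace $\beta,\gamma$ by their Taylor series, which are polynomials, and replace $\Gamma$ by the solution of $\Gamma''=\beta\Gamma'+\gamma\Gamma$ with the same Cauchy data at $0$. The coefficients of the new operator $L^0$ agree with those of $L_a$ to infinite order at $x=0$.

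For the new data, $-p''+2qp'-2nq'p=0$ has a solution $p(x,\zeta)$ that is a polynomial in $\zeta$ with top-degree part $q^n$:

- In case 1, take $p=1$.
- In case 2, take $p=q-\beta/2$. The equation reduces to $q''=\beta q'-\beta'q$.
- In case 3, $\beta$ is constant and $\kappa=q'-\beta q$ is a linear function of $\zeta$, independent of $x$. Take $p=\sum_{i\le n}c_iq^i$, where $c_{n+1}=0$, $c_n=1$, and
$$2(i-n)c_i=\beta(i+1)^2c_{i+1}+\kappa(i+1)(i+2)c_{i+2}\qquad(0\le i<n).$$
Then $c_i$ has degree at most $(n-i)/2$ in $\zeta$.

Put $z=\lambda^{-1/(8k)}$, $\zeta_0=(-\theta(z),1)$ and $W=\mathbf y+i\int_z^x\Gamma$. Define
$$F=\exp\big(i\lambda\zeta_0\cdot W-\lambda^{1/2}W\cdot W\big),\qquad U=p(x,-i\nabla_{\mathbf y})F.$$
The function $F$ is a Gaussian superposition of the functions $e^{i\zeta\cdot W}$, $\zeta\in\mathbb R^2$. Hence $L^0U=0$ by (4).

Let $r$ be the distance to $(z,0,0)$. For $r\le z/2$ and large $\lambda$,
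$$\log|F|\le-(c\lambda z^{k-1}-C\lambda^{1/2})(x-z)^2-\lambda^{1/2}|\mathbf y|^2\le-\lambda^{1/2}r^2 .$$
Let $u_\lambda=\chi(r/z)U$, where $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. Since $\lambda^{1/2}z^2\ge\lambda^{1/4}$ and the coefficients of $L_a-L^0$ are flat, $L_au_\lambda=O(\lambda^{-\infty})$ in every $C^N$.

On $x=z$, the quotient $U/F$ is a polynomial in $\lambda^{1/2}\mathbf y$ with top-degree part $(2i\lambda^{1/2}\Gamma(z)\cdot\mathbf y)^n$. By equivalence of norms on polynomials of degree at most $n$, we have $|u_\lambda|\ge c$ at some point with $x=z$ and $|\mathbf y|\le\lambda^{-1/2}$. So (N) applies.

## 4. Nonsolvability produces quasimodes

In Sections 4–7 we assume that $L_a$ is not solvable, and put $a_0=a(0)$.

Along a sequence with $|\zeta_j|\to\infty$, a quantity is *negligible* if it is $O(|\zeta_j|^{-N})$ for all $N$. The sequence is *bad* if there are $v_j\in C_0^\infty(\mathbb R)$, with $\|v_j\|=1$ and supports shrinking to $\{0\}$, such that $\|A_{\zeta_j}v_j\|$ is negligible. It is *stably bad* if every real sequence $\zeta_j+O(1)$ is bad.

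**Lemma 5.** *There is a stably bad sequence. For it and its bounded perturbations, one can take $v_j\in C_0^\infty(-1/j,1/j)$.*

*Proof.* We use Beurling's sampling argument. Fix $j$, and call $\zeta$ good if $\|v\|\le(2+|\zeta|)^j\|A_\zeta v\|$ for all $v\in C_0^\infty(-1/j,1/j)$.

Suppose every point of $\mathbb R^2$ is within distance $R$ of a good point. Let $u$ be supported in $|x|<1/j$, $|\mathbf y|<1/(2R)$. Let $\hat u$ be its Fourier transform in $\mathbf y$, and put $S=\sup_\zeta\|\hat u(\cdot,\zeta)\|$. By Bernstein's inequality, $\zeta\mapsto\hat u(\cdot,\zeta)\in L^2$ has Lipschitz constant at most $S/(2R)$. Thus
$$S\le S/2+\sup_\zeta\,(2+|\zeta|)^j\|\widehat{L_au}(\cdot,\zeta)\|,$$
so $S\le C\|L_au\|_{C^j}$. By Plancherel, $|\int uf|\le CS\|f\|_{C^3}$. This gives (3), a contradiction.

Hence there are arbitrarily large discs without good points. Choose one of radius $j$ whose centre $\zeta_j$ satisfies $|\zeta_j|\ge2j$. ∎

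We usually drop the index $j$, and we pass to subsequences freely.

For a bad sequence, $\eta/\tau\to0$. Otherwise, along a subsequence, $|q|\ge c|\zeta|$ on the support of $v$, and $\operatorname{Re}(A_\zeta v,v)\to\infty$.

Replacing $(a,\zeta)$ by $(-a,-\zeta)$ leaves $A_\zeta$ unchanged, so we assume $\tau>0$. If $k$ is even, the reflection $x\mapsto-x$ preserves these normalizations and replaces $a_0$ by $-a_0$. So **for even $k$ we assume $\operatorname{Re}a_0\ge0$.** Neither change affects the conclusion of Theorem 1.

We will use
$$|q'|\le C(|q|+\tau|x|^{k-1}).\tag{5}$$
Put $w=\eta\tau^{-1/(k+1)}$. There are two cases. In each we define *centres*, a scale $\ell$ and a profile $Q$. Let $d(x)$ be the distance to the set of centres.

**Case I: $k\ge2$ and $w\to w_0\in\mathbb R$.** The only centre is $z=0$. Put $\ell=\tau^{-1/(k+1)}$ and $Q(s)=s^k+w_0$. For large $C_0$, we have $|q|\ge c\tau|x|^k$ where $d\ge C_0\ell$.

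**Case II: $k=1$, or $|w|\to\infty$.** The centres are the zeros of $q$ near $0$. If $k$ is even and $\eta>0$, then $q\ge c(\eta+\tau x^k)\to\infty$, and $q'=o(q^2)$ uniformly by (5). This is impossible for a bad sequence. So there is one centre $z$ if $k$ is odd, and there are two centres $z>0$ and $z_-\sim-z$ if $k$ is even. In either case $z\to0$. Put
$$\ell=q'(z)^{-1/2}\asymp(\tau z^{k-1})^{-1/2},\qquad Q(s)=s.$$
If $k\ge2$, then $\tau z^{k+1}\to\infty$, so $\ell=o(|z|)$. Since $\theta$ is the $k$-th power of a local coordinate, $|q|\ge c\tau(|x|+|z|)^{k-1}d$.

In both cases $c\tau^{-1/2}\le\ell\to0$, and $\ell q(z+\ell s)\to Q(s)$ in $C^1_{\rm loc}$. At $z_-$ the corresponding profile is $-s$.

Where $d\ge C_0\ell$, the bounds above give
$$|q|\ge cd/\ell^2,\qquad\tau|x|^{k-1}\le C(\ell/d)^2q^2.$$
By (5), $\operatorname{Re}(q^2-aq')\ge\ell^{-2}$ there, if $C_0$ is large. The remaining set has measure $O(\ell)$. So Poincaré's inequality gives, for $u$ supported near $0$,
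$$c\big(\|u'\|^2+\ell^{-2}\|u\|^2\big)\le\operatorname{Re}(A_\zeta u,u)+C\ell^{-2}\sum_{\text{centres }z_*}\int_{|x-z_*|\le C_0\ell}|u|^2.\tag{6}$$
*A centre whose profile $Q_*$ satisfies $(\operatorname{Re}a_0)Q_*'\le0$ may be omitted from the sum*, because $\operatorname{Re}(q^2-aq')\ge-o(\ell^{-2})$ near it. Estimate (6) and this rule remain valid if $a$ is replaced by any other smooth coefficient.

**Lemma 6.** *For a bad sequence, put $s=(x-z)/\ell$. Then for every $N$,*
$$\|\langle s\rangle^Nv\|+\ell\|\langle s\rangle^Nv'\|\le C_N.\tag{7}$$
*Along a subsequence, $\ell^{1/2}v(z+\ell s)$ converges in every $L^2(\langle s\rangle^Nds)$ to a unit vector $u_\infty$ satisfying*
$$-u_\infty''+(Q^2-a_0Q')u_\infty=0.$$
*In Case II, $a_0=2n+1$ for an integer $n\ge0$, and $u_\infty$ is a multiple of the $n$-th Hermite function.*

*Proof.* By our normalization, $z_-$ may be omitted in (6). Apply (6) to $u=\varpi v$, where $\varpi=(K^2+s^2)^{N/2}$. We have
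$$\operatorname{Re}(A_\zeta u,u)=\operatorname{Re}(\varpi^2A_\zeta v,v)+\|\varpi'v\|^2.$$
The first term is negligible. The second is at most $(N/K\ell)^2\|u\|^2$, and is absorbed for large $K$. This proves (7). The rest follows from Rellich's theorem and the spectrum of the harmonic oscillator. ∎

## 5. Case II

**Proposition 7.** *Suppose there is a stably bad sequence in Case II. If $k\ge2$, then $a_0=1$. If $k=1$, then $a\simeq2n+1$ and one of the conditions 1–3 of Theorem 1 holds.*

### 5.1. A quantization condition

Let $r=1$ if $k=1$, and $r=z$ if $k\ge2$. Put $x=z+r\sigma$ and $h=1/(\tau r^{k+1})$. Then $1/\tau\le h\to0$ and $\ell/|r|\sim(h/k)^{1/2}$. Define
$$\psi(\sigma,z)=r^{-k}g(x)(\theta(x)-\theta(z)),\qquad 2\nu(\sigma,z)+1=a(x).$$
These functions are smooth near $(0,0)$, and $rq=\psi/h$. In this section, primes on functions of $(\sigma,z)$ mean $\partial_\sigma$. We have $\psi(0,z)=0$, $\psi'(0,0)=k$ and $\nu(0,0)=n$.

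We use the standard WKB construction at a potential well. We seek formal series $p=\sum h^ip_i(\sigma,z)$ and $\mu=\sum h^i\mu_i(z)$, with smooth coefficients, such that
$$\psi p'-(\nu-\mu)\psi'p=\tfrac h2p''.\tag{8}$$
Put $\mu_0=\nu(0,z)-n=(a(z)-a_0)/2$. Then
$$(\nu-\mu_0)\psi'/\psi=n/\sigma+e'/e,$$
where $e$ is smooth and nonvanishing, with $e(0,z)=1$. Take $p_0=\sigma^ne$. For $i\ge1$ we need
$$(\sigma\partial_\sigma-n)\frac{p_i}e=\frac{\sigma}{\psi e}\Big(\tfrac12p_{i-1}''-\psi'\sum_{l=1}^i\mu_lp_{i-l}\Big).$$
This has a solution, smooth in $(\sigma,z)$, exactly when the Taylor coefficient of $\sigma^n$ on the right vanishes. That condition determines $\mu_i(z)$. By induction, $p_i=O(\sigma^{n-2i})$ for $2i\le n$.

By Borel's lemma, choose a smooth function $\mu(z,h)$ with Taylor series $\sum h^i\mu_i(z)$ in $h$. We claim that along every bad sequence in Case II,
$$\mu(z,h)=O(h^\infty).\tag{9}$$
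It suffices to check this along subsequences on which the convergence in Lemma 6 holds. Let
$$f=\chi(\sigma)\exp\Big(-h^{-1}\int_0^\sigma\psi\Big)\sum_{i<N}h^ip_i,$$
where $\chi$ is a fixed cutoff with small support. By (4) and (8),
$$r^2A_\zeta f=-2h^{-1}\mu\psi'f+O(h^{N-1})$$
uniformly. Since $\int vA_\zeta f\,dx=\int fA_\zeta v\,dx$ is negligible,
$$\mu\int\psi'fv\,dx=O(h^N|r|^{1/2}).$$
As a function of $s$, $(r/\ell)^nf$ converges in $L^2$ to $e^{-s^2/2}$ times a monic polynomial of degree $n$. This limit is not orthogonal to the $n$-th Hermite function. So the integral has modulus at least $ch^{n/2+1/4}|r|^{1/2}$. As $N$ is arbitrary, (9) follows.

Next we use stability.

*Let $k=1$.* Then $\zeta=h^{-1}(-\theta(z),1)$. For fixed integers $i_1,i_2$, replacing $(z,h)$ by $(z+i_1h^2,h+i_2h^2)$ changes $\zeta$ by $O(1)$. By (9), every finite difference quotient of $\mu$ with step $h^2$ tends to $0$. So all derivatives of $\mu$ vanish at $(0,0)$. Thus $\mu_i\simeq0$ for all $i$, and in particular $a\simeq2n+1$.

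*Let $k\ge2$.* We claim that $\mu_1(0)=0$. If not, (9) and $\mu(0,0)=0$ give $h=O(|z|)$. Hence $h^{k+2}=O(1/\tau)$, and $\mu(z,h)$ is negligible. The same holds for the sequence $(1+1/\tau)\zeta$, which has the same $z$ and has $h$ decreased by $h/(\tau+1)$. The difference quotient gives $\partial_h\mu(0,0)=0$, a contradiction.

### 5.2. Three residues

If $k=1$, Taylor expansion of (8) at $\sigma=z=0$ now gives the formal identity
$$\psi p'-n\psi'p=\tfrac h2p''.$$
If $k\ge2$, set $z=0$; the same identity then holds modulo $h^2$.

We express the resulting conditions as residues, as in Dunham's form of the WKB quantization rule. Write $p'/p=\sum h^iR_i$. Each $R_i$ is a formal Laurent series in $\sigma$, with coefficients in $\mathbb C[[z]]$ when $k=1$. Since $p'/p-p_0'/p_0=(\log(p/p_0))'$, we have $\operatorname{Res}R_i=0$ for $i\ge1$. The equation gives
$$R_0=\frac{n\psi'}\psi,\qquad2\psi R_{i+1}=R_i'+\sum_{l=0}^iR_lR_{i-l},\qquad R_1=\frac{n\psi''}{2\psi^2}+\frac{n(n-1)\psi'^2}{2\psi^3}.$$
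For $k\ge2$, only the formulas for $R_0$ and $R_1$ are asserted.

Use $\xi=\psi$ as a coordinate and write $\psi'=F(\xi)$. A dot denotes $d/d\xi$, and $[\xi^m]$ denotes the coefficient of $\xi^m$. Put
$$J_l=\operatorname{Res}\frac{\psi'^{\,l+1}}{\psi^{2l+1}}=[\xi^{2l}]F^l,\qquad I=\operatorname{Res}\frac{\psi''^{\,2}}{\psi^5}=[\xi^4]F\dot F^2,\qquad\Lambda=n(n+1).$$
Derivatives have zero residue, so we can integrate by parts. In particular, $\operatorname{Res}(\psi''\psi'^{\,l-1}/\psi^{2l})=2J_l$. We obtain
$$\operatorname{Res}R_1=\frac\Lambda2J_1,\qquad\operatorname{Res}R_2=\frac{2n+1}2\operatorname{Res}\frac{\psi'R_1}{\psi^2}=\frac{(2n+1)\Lambda}4J_2,$$
$$\begin{aligned}\operatorname{Res}R_3&=\frac{2n+1}4\operatorname{Res}\Big[R_1\Big(\frac{(2n+3)\psi'^2}{\psi^4}-\frac{\psi''}{\psi^3}\Big)\Big]+\operatorname{Res}\frac{R_1^2}{2\psi}\\
&=\frac{(2n+1)n}8\big((2n^2+3n+5)J_3-I\big)+\frac{n^2}8\big(I+(n-1)(n+3)J_3\big)\\
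&=\frac\Lambda8\big(5(\Lambda+1)J_3-I\big).\end{aligned}$$

If $k\ge2$, then $\psi=(1+\sigma)^k-1$ and $F=k(1+\xi)^{(k-1)/k}$. Thus $J_1\ne0$, so $n=0$, as claimed. This step corresponds to [CK, Lemma 4.1].

It remains to treat $k=1$, $n\ge1$. Then
$$J_1=J_2=0,\qquad5(\Lambda+1)J_3=I.\tag{10}$$

### 5.3. Solving (10)

The conditions (10) are homogeneous in $\psi$, so we may rescale $\psi$ to make $F(0)=1$. We have $\psi''=\beta\psi'+\gamma\psi$, with $\beta,\gamma$ evaluated at $z+\sigma$. Equivalently,
$$\dot F=\beta+\gamma\xi/F.$$
Thus $2J_1=\ddot F(0)=\beta'(z)+\gamma(z)$, and so $\gamma\simeq-\beta'$.

Put $H=\beta'\dot F-\beta''=\sum H_i\xi^i$. Using $d/d\xi=F^{-1}d/d\sigma$, we get
$$F^2\ddot F=\xi H,\qquad\dot H=\frac{\beta\beta''-\beta'''}F+\frac{\xi\beta'(H-\beta'')}{F^2}.\tag{11}$$
Write $\beta_i=\beta^{(i)}(z)$. Then $H_0=\beta_0\beta_1-\beta_2$, and
$$F=1+\beta_0\xi+\tfrac16H_0\xi^3+\tfrac1{12}(H_1-2\beta_0H_0)\xi^4+\cdots.$$
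Hence $J_2=H_1/6$. So $H_1=0$, which says that $\beta'''\simeq\beta\beta''$.

Now (11) gives
$$2H_2=\beta_1(H_0-\beta_2),\qquad3H_3=(\beta_2-2\beta_0\beta_1)(H_0-\beta_2)-\beta_0\beta_1\beta_2=-2H_0^2,$$
$$\dot F=\beta_0+\tfrac12H_0\xi^2-\tfrac23\beta_0H_0\xi^3+\tfrac14(3\beta_0^2H_0+H_2)\xi^4+\cdots.$$
Therefore
$$I=\tfrac14H_0^2+\tfrac12\beta_0H_2=\tfrac14(2H_0^2-\beta_2^2).$$
The second $\xi$-derivative of $F^3$ is $3\xi H+6F\dot F^2$. So $30J_3=3H_3+6I$, that is, $5J_3=I-H_0^2/3$. The last condition in (10) becomes the following identity in the integral domain $\mathbb R[[z]]$:
$$2(\Lambda-2)(\beta\beta'-\beta'')^2=3\Lambda\,\beta''^{\,2}.$$

If $n=1$, then $\Lambda=2$ and $\beta''\simeq0$. This is condition 2.

If $n\ge2$, then $\beta\beta'=(1+\kappa)\beta''$ for a constant $\kappa$ with $\kappa^2=3\Lambda/(2\Lambda-4)>1$. Differentiating and using $\beta'''=\beta\beta''$ gives $\beta'^2=\kappa\beta\beta''$. Suppose the series $\beta'$ is nonzero. Then these two relations give $(1+\kappa)\beta'=\kappa\beta^2$. Differentiating again gives $\beta\beta'=2\kappa\beta\beta'$, so $\kappa=1/2$, a contradiction. Hence $\beta'\simeq0$, which gives condition 3. Proposition 7 is proved. ∎

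## 6. Case I

**Proposition 8.** *If the sequence of Lemma 5 is in Case I, then $k$ is odd and $a_0=1$.*

*Proof.* Let $\mathcal H=\{u:u'\in L^2,\ \langle s\rangle^ku\in L^2\}$. For $w\in\mathbb C$ let
$$B(w)=-\partial_s^2+(s^k+w)^2-a_0ks^{k-1}:\mathcal H\to\mathcal H'.$$
This is a compact perturbation of the isomorphism $-\partial_s^2+\langle s\rangle^{2k}$. Its kernel has dimension at most one, because the Wronskian of two kernel elements is constant and integrable. By Lemma 6, $\ker B(w_0)=\mathbb Cu_\infty$.

Define $B_j(w)$ by replacing the potential on $|\ell s|<1/j$ with $\ell^2(q^2-aq')(\ell s)$, where $q=g(w/\ell+\tau_j\theta)$. The potentials differ by $o(1)\langle s\rangle^{2k}$. So $B_j(w)\to B(w)$ in norm, locally uniformly in $w$.

Consider the Grushin map
$$(u,E)\longmapsto\Big(B(w)u-E\bar u_\infty,\ \int u\bar u_\infty\Big),\qquad\mathcal H\times\mathbb C\to\mathcal H'\times\mathbb C.$$
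It has index zero. It is injective at $w_0$, as one sees by integrating the first component against $u_\infty$. So for $w$ near $w_0$ and large $j$, this map and its analogue for $B_j$ have uniformly bounded holomorphic inverses. Let $(u(w),E(w))$ and $(u_j(w),E_j(w))$ be the preimages of $(0,1)$. Then $E_j\to E$ with all derivatives.

Fix an integer $m$. The bad sequence $\zeta_j+(m,0)$ corresponds to $w=w_j+m\ell$. For its rescaled unit quasimode $v$, the inverse of the Grushin map gives
$$(v,0)=\Big(\int v\bar u_\infty\Big)\big(u_j(w),E_j(w)\big)+\text{negligible}.$$
By the first component, the integral is bounded away from zero. By the second, $E_j(w_j+m\ell)$ is negligible. Taking finite differences, we see that all derivatives of $E$ vanish at $w_0$. So $B(w)$ has a nonzero kernel for all $w$ near $w_0$. By the analytic Fredholm theorem, it has one for every $w\in\mathbb C$.

If $k$ is even, the potential has positive real part for large $w>0$, which is a contradiction. So $k$ is odd.

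Now consider the model $g=1$, $\theta=x^k$, $a\equiv a_0$. For $\tau>0$, its operator $A_\zeta$ is a rescaling of $B(w)$. It therefore has a null vector, which is a Schwartz function by the usual decay estimates. Take any sequence $\zeta_j=(-j,j^2)+O(1)$; it is in Case II. For the model, (6) holds on the whole line, so the normalized null vectors satisfy (7). Cutting them off at $|x|\asymp1/\log j$ produces negligible errors. Hence $(-j,j^2)$ is stably bad for the model, and Proposition 7 gives $a_0=1$. ∎

## 7. End of the proof of Theorem 1

Proposition 7 settles $k=1$. For $k\ge2$ we know that $a_0=1$, and that $k$ is odd in Case I. We must show that $a\simeq1$. Suppose instead that
$$b:=a-1=b_mx^m(1+O(x)),\qquad b_m\ne0,\quad m\ge1.$$

Let $v$ and $\tilde v$ be quasimodes for $\zeta$ and $\tilde\zeta=\zeta+(1,0)$, so that $\tilde q=q+g$. Their centres differ by $O(\ell^2)$, and their scales have ratio tending to $1$. So Lemma 6 applies to both with the same variable $s$. After multiplying by unimodular constants, both have the same limit $u_\infty=ce^{-\int Q}>0$.

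Put $\rho=|z|+\ell$ and $\epsilon=\rho^m$. Then $\tau^{-C}\le\epsilon\to0$ and
$$|bq'|\le C\epsilon\ell^{-2}\langle s\rangle^{m+k}.$$
Let $F=v'+qv$, $\tilde F=\tilde v'+\tilde q\tilde v$ and $D=-\partial_x+q$. Then
$$DF=bq'v+A_\zeta v,\qquad(-\partial_x+\tilde q)\tilde F=b\tilde q'\tilde v+A_{\tilde\zeta}\tilde v.\tag{12}$$
By (7), the identity $\|F\|^2=(DF,v)$ and its analogue for $\tilde F$,
$$\|\langle s\rangle DF\|+\|F\|^2+\|\tilde F\|^2\le C\epsilon\ell^{-2}.\tag{13}$$

Put $x_0=z_-$ if $k$ is even. If $k$ is odd, put $x_0=z-\kappa\rho$, with $\kappa$ any real constant. Let
$$G=\int_{x_0}^xg,\qquad\omega=\rho^{-1}\sinh G.$$
Then $|\omega|\le C\langle s\rangle$ and $|\omega'|\le C/\rho$. Also
$$(\partial_x+q)(e^G\tilde v)=e^G\tilde F,\qquad(\partial_x+\tilde q)(e^{-G}v)=e^{-G}F.$$
Integrate the two equations (12) against $e^G\tilde v$ and $e^{-G}v$ respectively. Subtract and divide by $2\rho$. This gives
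$$\int\omega F\tilde F=\int\omega bq'v\tilde v+O(\epsilon/\rho),\tag{14}$$
where the error comes from $\tilde q'-q'=g'$ and from negligible terms.

The quantity $\|Du\|^2=\int|u'|^2+(q^2+q')|u|^2$ is the quadratic form in (6) for $a\equiv-1$. For that coefficient, the centre $z$ may be omitted. If $z_-$ is present, then $|\omega|\le C\ell/\rho$ for $|x-z_-|\le C_0\ell$. Applying (6) to $u=\omega F$ and using (13), we get
$$\|\omega F\|\le C\epsilon/\ell+C(\ell/\rho)\|F\|.$$
If $k$ is even, then $\ell/\rho\to0$. If $k$ is odd, then (6) applied to $F$ gives $\|F\|\le C\epsilon/\ell$. In both cases $\|\omega F\|=o(\epsilon^{1/2}/\ell)$. By (13) and (14),
$$\int\omega\,(b/\epsilon)\,(\ell^2q')\,v\tilde v\,dx\to0.$$

In Case II, take $\kappa=2$ if $k$ is odd. As functions of $s$, the factors $\omega$, $b/\epsilon$ and $\ell^2q'$ tend to $2$, $\pm b_m$ and $1$, with polynomial bounds. So $\int u_\infty^2=0$, a contradiction.

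In Case I, the limit gives $\int(s+\kappa)s^{m+k-1}u_\infty^2\,ds=0$ for every $\kappa$. So two consecutive moments of $u_\infty^2$ vanish. One of them has even order, a contradiction. Theorem 1 is proved. ∎

## 8. Proof of Theorem 2

Put $X_1=X$, $X_2=Y$, $T=[X,Y]$, $\alpha=-a$ and $S=\alpha T$. Call combinations of $X$ and $Y$ *horizontal*. Let $\mathcal D^m$ be the span, over smooth functions, of the products of at most $m$ factors $X_i$. Thus $T\in\mathcal D^2$. We have
$$P:={}^tL_a=\sum_i(X_i^*X_i+v_iX_i)+iS+c,$$
where $v_1,v_2$ are real functions and $c$ is a function.

Let $E(w)=\|Xw\|^2+\|Yw\|^2$. Test functions are supported in the ball of small radius $\delta$ about $0$. Then $\|w\|\le C\delta\|Vw\|$ for each real field $V$ with $V(0)\ne0$. Consequently $|(Bw,w)|\le C_BE(w)$ for $B\in\mathcal D^2$.

### Step 1. Two multipliers

We construct real fields $R$ and $M$, with $M-R$ horizontal, such that:

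(a) $X,Y,R$ are independent at $0$, and $R\alpha(0)\ne0$;

(b) $[X_i,R]=\sum_lb_{il}X_l$, with $b_{il}(0)=0$;

(c) $|\operatorname{Re}(Pw,Mw)|\le C_0E(w)$.

For (c) we use the identities
$$\operatorname{Re}\big((X_i^*X_i+v_iX_i)w,Mw\big)=\operatorname{Re}\big(X_iw,([X_i,M]+v_iM)w\big)-\tfrac12\int(\operatorname{div}M)|X_iw|^2,$$
$$2\operatorname{Re}(iSw,Mw)=\big(i\{[S,M]+(\operatorname{div}S)M-(\operatorname{div}M)S\}w,w\big).$$
They show that (c) holds if each $[X_i,M]+v_iM$ is horizontal and the fields $[S,M]$, $(\operatorname{div}S)M$ and $\bar cM$ lie in $\mathcal D^2$.

*Case 1.* Here every vector field lies in $\mathcal D^2$. Write $[X_i,T]=c_iT$ modulo horizontal fields. For a real function $f$, let
$$R=fT+(Yf+c_2f)X-(Xf+c_1f)Y,\qquad M=R+f(v_2X-v_1Y).$$
Then $[X_i,R]$ and $[X_i,M]+v_iM$ are horizontal. Up to terms depending only on $f,Xf,Yf$,
$$(b_{11},b_{12},b_{21},b_{22})=(XYf,\,-X^2f,\,Y^2f,\,-YXf).$$
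Since $X,Y,T$ are independent, the seven values $f$, $X_if$, $X_iX_lf$ at $0$ can be prescribed freely. The first three make $R(0)$ an arbitrary vector, so we can arrange (a). The other four then give (b).

*Case 2.* Take $M=R=\partial_t+\kappa\partial_y$, with a constant $\kappa$ such that $R\alpha(0)\neq0$. Here $b_{il}=v_i=0$, $[S,M]=-(R\alpha)T$, and $c=i\operatorname{div}S=ikx^{k-1}\partial_t\alpha$. Also $x^{k-1}R\in\mathcal D^2$, since $R=\kappa Y+(1-\kappa x^k)\partial_t$. So (a)–(c) hold.

### Step 2. Differentiating the equation

The idea is to differentiate until one commutator dominates, as in the radial point estimates of Melrose and Vasy. Fix an integer $j\ge1$ with
$$j|R\alpha(0)|\ge2C_0|\alpha(0)|.$$
For a test function $u$, put $w=R^ju$ and $K=\|Pu\|_{H^{j+1}}$. Write $\mathcal E$ for any quantity bounded by $C(\delta E(w)+KE(w)^{1/2})$, with $C$ independent of $u$ and $\delta$.

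By (b), commutation with $R$ preserves $\mathcal D^1$ and $\mathcal D^2$. Hence
$$R^mPu=PR^mu+m[R,P]R^{m-1}u+\sum_{l\le m-2}B_{ml}R^lu,\qquad B_{ml}\in\mathcal D^2.\tag{15}$$
For fields satisfying the bracket condition, Rothschild and Stein [RS, Theorem 16] give
$$\sum_{i,l}\|X_iX_l\varphi\|\le C\big(\|(X^2+Y^2)\varphi\|+\|\varphi\|\big)$$
for test functions $\varphi$ supported in a fixed compact set. By (a), $X^2+Y^2+P$ is a smooth multiple of $R$ modulo $\mathcal D^1$. For small $\delta$ we can absorb the $\mathcal D^1$ terms. This gives
$$\|B\varphi\|\le C_B(\|P\varphi\|+\|R\varphi\|)\qquad(B\in\mathcal D^2).$$
By (15) and induction on $m$,
$$\|BR^mu\|\le C_B(K+\|w\|)\qquad(B\in\mathcal D^2,\ m<j).$$
So for such $B$ and $m$, the pairings of $BR^mu$ with $w$ and with $(M-R)w$ are $\mathcal E$. Integration by parts also gives
$$(BR^mu,Rw)=-(BR^{m+1}u,w)+\mathcal E,\qquad(R^jPu,Mw)=\mathcal E.$$

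Let $\Theta=\operatorname{Re}(iTw,w)$. Pair (15), for $m=j$, first with $w$ and then with $Mw$. We obtain
$$E(w)+\alpha(0)\Theta=\mathcal E,\qquad\operatorname{Re}(Pw,Mw)=j\operatorname{Re}([R,P]w,w)+\mathcal E.$$
By (b), $[R,P]=i(R\alpha)T+\sum f_{il}X_iX_l$ modulo $\mathcal D^1$, with $f_{il}(0)=0$. Thus
$$\operatorname{Re}([R,P]w,w)=R\alpha(0)\,\Theta+\mathcal E.$$
Now (c) gives $j|R\alpha(0)||\Theta|\le C_0E(w)+\mathcal E$. By the choice of $j$,
$$E(w)\le\tfrac12E(w)+\mathcal E.$$
For small $\delta$ it follows that $E(w)^{1/2}\le CK$. Hence $\|u\|\le C\|Pu\|_{H^{j+1}}$, which implies (3). ∎

## 9. Proof of Theorem 3

We use spectral averaging, in the fractional moment form familiar from the work of Aizenman and Molchanov on random operators.

Write $N+k-1=2m$. Work on $(\mathbb R/2\pi\mathbb Z)^3$, with functions antiperiodic in $t$, so that $D=i\partial_t$ is invertible. Extend $x^k$, $U=kx^{k-1}a$ and $\omega=\sqrt k\,x^m$ from a small cube $\Omega$ about $0$ to real smooth periodic functions. The extensions of $x^k$ and $\omega$ are taken to depend only on $x$.

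On each eigenspace of $D$, the operator $-X^2-Y^2$ is elliptic and self-adjoint. So
$$S=(-X^2-Y^2)D^{-1}+U$$
is self-adjoint on the direct sum domain. On $\Omega$ we have $L:=L_{a+sx^N}=(S+s\omega^2)D$.

For $\varepsilon>0$ and $\operatorname{Im}s\ge0$, let $G_\varepsilon(s)=(S+s\omega^2+i\varepsilon)^{-1}$. For a unit vector $f$, put $u=G_\varepsilon(s)\omega f$ and $\Phi(s)=i(\omega u,f)$. The function $\Phi$ is bounded, holomorphic in the upper half-plane, and continuous up to the boundary. Moreover
$$\operatorname{Re}\Phi=\operatorname{Im}s\,\|\omega u\|^2+\varepsilon\|u\|^2\ge\operatorname{Im}s\,|\Phi|^2.$$
Thus $|\Phi(i)|\le1$ and $|\Phi|^{1/2}\le\sqrt2\operatorname{Re}\Phi^{1/2}$. Poisson's formula gives Kolmogorov's bound
$$\int_{\mathbb R}|\Phi(s)|^{1/2}\frac{ds}{\pi(1+s^2)}\le\sqrt2 .$$
Let $e_\xi$ be the Fourier basis. By polarization, the functions
$$K_\varepsilon(s)=\sum_{\xi,\xi'}\langle\xi\rangle^{-4}\langle\xi'\rangle^{-4}\,|(\omega G_\varepsilon(s)\omega e_\xi,e_{\xi'})|^{1/2}$$
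have integrals against $ds/(1+s^2)$ bounded independently of $\varepsilon$. By Fatou's lemma, for almost every real $s$ there is a sequence $\varepsilon\to0$ along which $K_\varepsilon(s)$ is bounded. Fix such an $s$ and such a sequence. Then $\omega G_\varepsilon(s)\omega f$ is bounded in $H^{-10}$ for every smooth $f$.

Let $f\in C_0^\infty(\Omega)$. The plane $x=0$ is noncharacteristic. Solving for finitely many Taylor coefficients in $x$ therefore gives $u_0,f_1\in C_0^\infty(\Omega)$ with $f-Lu_0=\omega f_1$. Put $u_\varepsilon=D^{-1}G_\varepsilon(s)\omega f_1$. Then $x^mu_\varepsilon$ is bounded in $\mathcal D'(\Omega)$, and
$$(L+i\varepsilon D)u_\varepsilon=\omega f_1\quad\text{in }\Omega.\tag{16}$$

Suppose $x^lu_\varepsilon$ is bounded in $\mathcal D'(\Omega)$ for some $l\ge1$. Then so is $x^{l+1}\partial_x^2u_\varepsilon$, by (16), because $L+\partial_x^2$ contains no $x$-derivatives. The identity
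$$l(l+1)x^{l-1}u=x^{l+1}\partial_x^2u-\partial_x^2(x^{l+1}u)+2(l+1)\partial_x(x^lu)$$
then shows that $x^{l-1}u_\varepsilon$ is bounded. By descent, $u_\varepsilon$ is bounded in $\mathcal D'(\Omega)$. A subsequence converges to some $u$, and $L(u+u_0)=f$. ∎

## 10. Proof of Proposition 4

With $b=-a-1$ and $T=[X,Y]$, we can write
$$P={}^tL_a=-\bar ZZ+ibT+v_1Z+v_2\bar Z+c$$
for some functions $v_1,v_2,c$. We work with formal power series at $0$. The formal complex surface $\Sigma=\{b=0\}$ is transversal to $Z$. It is tangent to $W=\bar Z-\kappa Z$, where $\kappa=\bar Zb/Zb$ satisfies $|\kappa(0)|<1$.

*The phase.* Take a first integral $\varphi$ of $W$ on $\Sigma$, with $\varphi(0)=0$ and nonzero differential, and extend it by $Z\varphi=0$. Then $X\varphi(0)=Y\varphi(0)=0$, so we can normalize $T\varphi(0)=1$. The series $\bar Z\varphi$ vanishes on $\Sigma$, and $Z\bar Z\varphi=2iT\varphi$. Hence $f=ibT\varphi/\bar Z\varphi$ is a unit.

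We have $d\operatorname{Im}\varphi(0)=0$. Since $W\bar Z\varphi(0)=0$, for $\omega\in\mathbb C\setminus\{0\}$ we get
$$\operatorname{Im}\,(\bar\omega Z+\omega\bar Z)^2\varphi(0)=2\big(|\omega|^2+\operatorname{Re}(\kappa(0)\omega^2)\big)>0.$$
Replace $\varphi$ by $\varphi+iC\varphi^2$ with $C$ large. The properties above persist, and the Hessian of $\operatorname{Im}\varphi$ becomes positive definite.

*The amplitude.* We have
$$e^{-i\lambda\varphi}Pe^{i\lambda\varphi}=P-i\lambda(\bar Z\varphi)(Z-v_2-f).$$
This operator annihilates $\sum\lambda^{-j}u_j$ if
$$(Z-v_2-f)u_j=g_j,\qquad g_0=0,\qquad g_{j+1}=-iPu_j/\bar Z\varphi.$$
For $g_{j+1}$ to be defined, we need $Pu_j=0$ on $\Sigma$. Given the transport equation for $u_j$, this condition has the form
$$fWu_j+c_1u_j=\text{a known series}\quad\text{on }\Sigma.$$
It is formally solvable with $u_j(0)=1$, because $fW$ does not vanish at $0$. The transport equation then extends $u_j$ off $\Sigma$.

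Finally, realize the phase and the amplitude by Borel's lemma, and cut off at radius $\lambda^{-1/4}$. The resulting functions satisfy (N). ∎
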